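\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\UU}{\mathcal{U}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the asymptotic size of universal covering systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Universal cover, universal covering system, volume, mean width, Jung's theorem, Lebesgue's problem, Borsuk's problem}
\subjclass[2020]{Primary 52C17; Secondary 52A20, 52A23, 52A40}

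\begin{document}
\begin{abstract}
A universal covering system in $\mathbb{E}^n$ is a family of measurable sets such that each set of diameter $1$ has a congruent copy inside one of them. Lebesgue's problem concerns systems with one member. For these, Arman, Bondarenko, Prymak and Radchenko proved that the volume is at least $\exp\bigl(-(1+o(1))\sqrt{(5/4)n\log n}\,\bigr)$ times that of Jung's ball.

We determine, for every $N$, how small the members of a system of $N$ sets can be. If $\ell=\log\bigl((n^2+\log N)/n^{3/2}\bigr)$ and $\lambda=\min\{\ell,n\}$, the answer is the volume of the ball of radius
\[
\Bigl(2+2\sqrt{1-e^{-2\ell/n}}\,\Bigr)^{-1/2},
\]
up to a factor $\exp\bigl(O(\sqrt{n/\lambda}\,\log\lambda)\bigr)$. In particular, the sharp replacement for $5/4$ is $1/4$ for all $N\le\exp(n^2)$, and Jung's ball is optimal up to a subexponential factor exactly when $\log\log N=o(n)$. The lower bound allows arbitrary volume-preserving affine maps in place of congruences. The upper bound is attained by convex bodies and holds for the mean width.
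\end{abstract}
\maketitle

\section{Introduction and main result}

\subsection{Volume of a universal covering system}

In 1914 Lebesgue asked how small a planar convex set can be if every set of diameter $1$ must fit into it after an isometry; see P\'al~\cite{Pa}. Measurable sets with this property, in any dimension, are called \emph{universal covers}. In the plane, the least area of a convex one is at least $0.8344$ (Mishra~\cite{Mi}, improving on Brass and Sharifi~\cite{BS}) and less than $0.8441$ (Gibbs~\cite{Gi}).

Let $B_n$ be the unit ball of $\E^n$. By Jung's theorem~\cite{Ju}, the ball $J_n=\sqrt{n/(2n+2)}\,B_n$ is a universal cover. Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR} showed that it is hard to beat: every universal cover $U\subset\E^n$ satisfies
\begin{equation}\label{eq:ABPR}
\Vol(U)\ge\exp\Bigl(-\sqrt{\tfrac54\,n\log n}-O\bigl(\sqrt{n/\log n}\,\bigr)\Bigr)\Vol(J_n).
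\end{equation}
They also remark that $\frac54$ can be lowered to $\frac34$ for convex $U$.

Applications often use several covers rather than one. As in~\cite{TV}, a family of measurable sets is a \emph{universal covering system} if every set of diameter $1$ is mapped into some member by an isometry. We call it an \emph{affine covering system} if this holds with volume-preserving affine maps in place of isometries, which is a weaker requirement. Let $v(n,N)$ be the infimum of $\max_{U\in\UU}\Vol(U)$ over universal covering systems $\UU$ in $\E^n$ with at most $N$ members. As $N$ grows, $v(n,N)$ decreases from the least volume of a universal cover towards $\Vol(\frac12B_n)$. Our main result describes this passage for all $N$.

For $\ell>0$ let
\[
t(\ell)=\sqrt{1-e^{-2\ell/n}},\qquad \rho(\ell)=\frac1{\sqrt{2+2t(\ell)}}.
\]
Given $n$ and $N$, put
\begin{equation}\label{eq:param}
\ell=\log\frac{n^2+\log N}{n^{3/2}},\qquad \lambda=\min\{\ell,n\},\qquad \Delta=\sqrt{n/\lambda}\,\log\lambda .
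\end{equation}

\begin{theorem}\label{thm:main}
There are absolute constants $C$ and $n_0$ such that the following holds for all $n\ge n_0$ and $N\ge1$, with $\rho=\rho(\ell)$.
\begin{enumerate}
\item[(a)] Every affine covering system in $\E^n$ with at most $N$ members has a member of volume at least $e^{-C\Delta}\Vol(\rho B_n)$.
\item[(b)] There is a universal covering system in $\E^n$ consisting of at most $N$ convex bodies, each of mean width at most $2\rho\,e^{C\Delta/n}$, and hence of volume at most $e^{C\Delta}\Vol(\rho B_n)$.
\end{enumerate}
In particular, $v(n,N)=e^{O(\Delta)}\Vol(\rho B_n)$.
\end{theorem}

\begin{corollary}\label{cor:regimes}
As $n\to\infty$, the following holds.
\begin{enumerate}
\item[(i)] Uniformly for $1\le N\le\exp(n^2)$,
\[
v(n,N)=\exp\Bigl(-\sqrt{\tfrac14\,n\log n}+O\bigl(\sqrt{n/\log n}\,\log\log n\bigr)\Bigr)\Vol(J_n).
\]
\item[(ii)] If $N=\lfloor\exp(n^a)\rfloor$ with $a\ge2$ fixed, the same formula holds with $\frac{2a-3}4$ in place of $\frac14$.
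\item[(iii)] If $N=\lfloor\exp(e^{\beta n})\rfloor$ with $\beta>0$ fixed, then $v(n,N)$ is within a factor $n^{O(1)}$ of the volume of the ball of radius $\bigl(2+2\sqrt{1-e^{-2\beta}}\,\bigr)^{-1/2}$.
\item[(iv)] For $N\ge3$, one has $v(n,N)=(1-o(1))^n\Vol(J_n)$ if and only if $\log\log N=o(n)$.
\end{enumerate}
\end{corollary}

Thus the constant in \eqref{eq:ABPR} improves to the sharp value $\frac14$, and it stays $\frac14$ when one allows $\exp(n^2)$ different sets and all their volume-preserving affine images. The constant $\frac54$ turns out to be the correct one for systems of $\exp(n^4)$ sets.

\begin{remark}
We do not determine the next term of the asymptotics. The factor $\log\lambda$ in $\Delta$ comes from losses of powers of $\lambda$ in both halves of the proof, and we have not been able to remove it.
\end{remark}

\subsection{Relation to Borsuk's question}
If each member of a universal covering system can be cut into $b$ parts of diameter less than $1$, then so can every set of diameter $1$. With a single cover, this is the method of Gr\"unbaum~\cite{Gr} in $\E^3$ and of Lassak~\cite{La} in $\E^n$. Tolmachev and Voronov~\cite{TV} recently used a system of four sets to obtain $b=8$ in $\E^4$.

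It was observed in~\cite{ABPR} that a single cover needs $b\ge(\sqrt2-o(1))^n$ parts. So it cannot compete with the bound $(\sqrt{3/2}+o(1))^n$ of Schramm~\cite{Sch} and of Bourgain and Lindenstrauss~\cite{BL}. For a system of $N$ sets, Theorem~\ref{thm:main}(a) and the isodiametric inequality give $b\ge e^{-C\Delta}(2\rho)^n$. Now $2\rho\le\sqrt{3/2}$ means $t(\ell)\ge\frac13$. Hence a system that merely matches the bound of \cite{Sch,BL} must have at least $\exp\bigl((9/8-o(1))^{n/2}\bigr)$ members.

\subsection{Other geometric measures}
Let $V_j$ be the $j$-th intrinsic volume, $1\le j\le n$. For a convex body $U$, Alexandrov's inequalities (see \cite[Ch.~1]{AGM}) place $(V_j(U)/V_j(B_n))^{1/j}$ between the volume radius of $U$ and half of its mean width. Theorem~\ref{thm:main} therefore covers all intrinsic volumes at once: among systems of at most $N$ convex bodies, the least value of $\max_U V_j(U)$ is $e^{O(j\Delta/n)}V_j(\rho B_n)$. For example, the least mean width of a convex universal cover is
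\[
\sqrt2\,\Bigl(1-\frac12\sqrt{\frac{\log n}{n}}+O\Bigl(\frac{\log\log n}{\sqrt{n\log n}}\Bigr)\Bigr).
\]
If only translations are allowed, then $J_n$ has the least mean width, by results of Makeev~\cite{Ma} and of Bezdek and Connelly~\cite{BC}.

\subsection{Outline of the proof of Theorem~\ref{thm:main}}
For part (a) we follow the plan of~\cite{ABPR} and test the system on many random points in a ball. In \cite{ABPR}, as in the earlier paper~\cite{ABP}, the points are independent, and pairs at distance more than $1$ are removed by deletion. This works while a typical point lies in $O(1)$ such pairs. In Section~\ref{sec:random} we allow nearly $n$ bad pairs per point and repair all of them by correlating a small block of coordinates. The Brascamp--Lieb inequality then takes the place of independence. In Section~\ref{sec:lower} we replace the nets of \cite{ABPR} by an integral over the affine group, so that the covering sets need no regularity.

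For part (b) with $\log N\ge n^2$ we adapt the container algorithm of Kleitman and Winston~\cite{KW} (see also \cite{Sa}), using the mean width to measure progress. A set $K$ of diameter $1$ is enclosed in more and more balls of radius about $1$ with centres near $K$, and the list of centres determines a member of the system. This is done in Section~\ref{sec:containers}.

For smaller $N$ we construct a single cover. As in Lassak's cover~\cite{La}, the points of $K$ far from the origin constrain the rest of $K$. Such points can no longer be listed, so a rotation has to bring them into a standard position. We select many of them that are nearly orthogonal and perturb them at random into an orthonormal system (Section~\ref{sec:single}). The perturbation is harmless because the outer part of $K$ has small Gaussian width. This is deduced in Section~\ref{sec:jung} from the $MM^*$ estimate of Bizeul and Klartag~\cite{BK}.

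\section{Proofs}

\subsection{Notation and quoted results}
Throughout, $n$ is large, $L=\log n$, and $C,c$ are positive absolute constants that may change from line to line. We write $\|\cdot\|$ for the Euclidean and operator norms, $g$ for a standard Gaussian vector, and $\theta$ for a uniform random point of $\S^{n-1}$. For a compact set $X$ let
\[
h_X(u)=\max_{x\in X}x\cdot u,\qquad \bar h(X)=\Ex h_X(\theta),\qquad w(X)=\Ex h_X(g).
\]
Thus $\bar h$ is half of the mean width. The gauge of a convex body $Q$ with $0$ in its interior is $\|\cdot\|_Q$. Every set of diameter at most $1$ lies in a convex body of diameter $1$, so it suffices to cover such bodies.

Let $m(t)=\Prob(\theta\cdot e_1\ge t)$. It is well known that $m(t)\le e^{-nt^2/2}$, and that $m(t)\asymp(1-t^2)^{(n-1)/2}/(t\sqrt n)$ for $\sqrt{2/n}\le t<1$; see \cite[Cor.~3.2]{BW}. Hence for $\ell\ge L/4$ and $\lambda=\min\{\ell,n\}$,
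\begin{equation}\label{eq:cap}
t(\ell)\asymp\sqrt{\lambda/n},\qquad m(t(\ell))\asymp\lambda^{-1/2}e^{-\ell+\ell/n}.
\end{equation}
Also $\frac{d}{d\ell}t(\ell)\le C/\sqrt{n\lambda}$. The parameter in \eqref{eq:param} satisfies $\ell\ge L/2$. So if $|\ell'-\ell|\le 20\log\lambda$, then
\begin{equation}\label{eq:stable}
\ell'\ge L/4,\qquad \lambda/2\le\min\{\ell',n\}\le2\lambda,\qquad |t(\ell')-t(\ell)|\le C\Delta/n .
\end{equation}

Besides standard concentration inequalities (see \cite{Ve}), we use the following five results.

\smallskip
(A) \emph{The Gaussian Brascamp--Lieb inequality}, in the form of \cite[Th.~1]{CDP}. Let $b_1,\dots,b_M$ be jointly Gaussian vectors, each of them standard, with joint covariance matrix at most $2I$. Then $\Ex\prod f_i(b_i)\le\prod(\Ex f_i(b_i)^2)^{1/2}$ for all Borel $f_i\ge0$.

\smallskip
(B) \emph{Rudelson's inequality}~\cite{Ru}. For independent bounded random vectors $z_1,\dots,z_M$, $M\ge2$, in a separable Hilbert space,
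\[
\Ex\Bigl\|\sum z_i\otimes z_i\Bigr\|\le2\Bigl\|\sum\Ex z_i\otimes z_i\Bigr\|+C\log M\cdot\Ex\max_i\|z_i\|^2 .
\]
This follows by symmetrization from Rudelson's bound $C\sqrt{\log M}\max\|z_i\|\,\|\sum z_i\otimes z_i\|^{1/2}$ for the expected norm of $\sum\pm z_i\otimes z_i$ with random signs. The dimension plays no role, since $M$ fixed vectors span a space of dimension at most $M$.

\smallskip
(C) \emph{The $MM^*$ estimate} of Bizeul and Klartag \cite[Cor.~1.7]{BK}, which includes E.~Milman's bound~\cite{EM} and has since been sharpened in~\cite{Bi}. Every convex body, symmetric or not, has an affine image $Q'$ with $\Ex\|\theta\|_{Q'}\cdot\bar h(Q')\le CL^3$. By polar decomposition, for every convex body $Q\subset\E^n$ there are an interior point $a$ and a positive definite matrix $S$ with
\[
\Ex\|Sg\|_{Q-a}\le1,\qquad \Ex h_Q(S^{-1}g)\le CnL^3 .
\]

(D) \emph{The theorem of Marcus, Spielman and Srivastava} \cite[Th.~1.4]{MSS}. Let $y$ be a finitely supported random unit vector with $k\,\Ex y\otimes y\le\kappa I$. Then there are $y_1,\dots,y_k$ in its support with $\|\sum y_i\otimes y_i\|\le(1+\sqrt\kappa)^2$. To get this form, add short deterministic vectors that bring the expected sum up to $\kappa I$, and rescale.

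\smallskip
(E) \emph{The Sudakov--Fernique inequality}, in the form of \cite{Vi}. Let $Z,Z'$ be continuous Gaussian processes on a compact set, with the same means. If the increments of $Z$ have no larger variances than those of $Z'$, then $\Ex\max Z\le\Ex\max Z'$.

\subsection{Random sets without far pairs}\label{sec:random}

We start with a bound for the matrix that records the bad pairs.

\begin{lemma}\label{lem:norm}
Let $u_1,\dots,u_M$ be independent uniform points of $\S^{d-1}$, where $M\ge2$ and $d\ge3$. Let $t\ge d^{-1/2}$ and $q=\Prob(|u_1\cdot u_2|>t)$. Put $\psi(v)=v$ if $t<|v|\le5t$, and $\psi(v)=0$ otherwise. Then the matrix $D$ with zero diagonal and off-diagonal entries $\psi(u_i\cdot u_j)$ satisfies
\[
\Ex\|D\|\le C\bigl(Mqt^2+t\sqrt{Mq\log M}+t\log M\bigr).
\]
\end{lemma}

\begin{proof}
Let $T$ be the operator with kernel $\psi(u\cdot u')$ on $L^2(\S^{d-1})$, taken with the uniform probability measure. By the Funk--Hecke formula, its eigenvalues are $\Ex\,\psi(v)P_k(v)$, $k\ge0$, where $v=u_1\cdot u_2$ and
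\[
P_k(v)=\Ex_\xi\bigl(v+i\sqrt{1-v^2}\,\xi\bigr)^k .
\]
Here $\xi$ is a coordinate of a uniform point of $\S^{d-2}$; see \cite{Mu}. The eigenvalue with $k=0$ vanishes because $\psi$ is odd. For $k\ge1$ we have $|P_k(v)|\le(v^2+\frac1{d-1})^{1/2}\le6t$ on the support of $\psi$. Thus $\|T\|\le30qt^2$.

Let $u'_1,\dots,u'_M$ be an independent copy of the sample, and let $D'$ have entries $\psi(u_i\cdot u'_j)$. The matrix $D$ is the average of $4PD(I-P)$ over all coordinate projections $P$. For each $P$, the relevant block of $D$ is distributed as a submatrix of $D'$. So $\Ex\|D\|\le4\Ex\|D'\|$.

Consider the functions $z_j(u)=\psi(u\cdot u'_j)$. They satisfy $\|z_j\|^2\le25qt^2$ and $\Ex z_j\otimes z_j=T^2$. By (B), their Gram matrix $\Gamma$ satisfies
\[
\Ex\|\Gamma\|\le C(Mq^2t^4+qt^2\log M).
\]
Given the $u'_j$, the rows of $D'$ are independent and have second moment matrix $\Gamma$. The squared norm of a row is at most $25t^2$ times a binomial variable with parameters $M,q$. The largest of $M$ such variables has mean at most $C(Mq+\log M)$. A second application of (B) gives
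\[
\Ex\|D'\|^2\le2M\,\Ex\|\Gamma\|+Ct^2(Mq+\log M)\log M,
\]
and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:random}
Let $L/4\le\ell\le nL$ and $\lambda=\min\{\ell,n\}$. There are an integer $M\ge ne^\ell\lambda^{-17}$ and random unit vectors $\theta_1,\dots,\theta_M$ in $\E^n$ with the following properties.
\begin{enumerate}
\item[(i)] $\Ex\prod f_i(\theta_i)\le\prod(\Ex f_i(\theta)^2)^{1/2}$ for all Borel $f_i\ge0$.
\item[(ii)] With probability at least $\frac12$, there is a set $\mathcal I$ of at least $M/2$ indices such that $\theta_i\cdot\theta_j\ge-t(\ell)-C/\sqrt{n\lambda}$ for all $i,j\in\mathcal I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $t=t(\ell)$. If $\ell>n^{1/8}$, the deletion argument of~\cite{ABPR} suffices. Take $M=\lfloor1/(2m(t))\rfloor$ independent uniform vectors. By \eqref{eq:cap}, $M\ge ce^\ell/n\ge ne^\ell\lambda^{-17}$. Property (i) is clear. The expected number of pairs with $\theta_i\cdot\theta_j<-t$ is at most $M/4$. With probability at least $\frac12$ there are at most $M/2$ of them, and we discard one index from each.

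Now let $\ell\le n^{1/8}$. Put
\[
M=\lceil ne^\ell\ell^{-7}\rceil\le e^{5\ell},\qquad n_2=\lceil n/\ell^2\rceil,\qquad n_1=n-n_2 .
\]
Let $a_1,\dots,a_M$ be independent standard Gaussian vectors in $\R^{n_1}$, and put $u_i=a_i/\|a_i\|$ and $v_{ij}=u_i\cdot u_j$. Let $q,\psi,D$ be as in Lemma~\ref{lem:norm} with $d=n_1$. Since $n_1t^2/2=\ell-o(1)$, we have
\[
q\le3e^{-\ell},\qquad \Prob(|v_{12}|>5t)\le e^{-24\ell}.
\]
Thus $Mq\le4n\ell^{-7}$, and Lemma~\ref{lem:norm} gives $\Ex\|D\|\le C\ell^{-5/2}$. So with probability $1-o(1)$,
\begin{equation}\label{eq:good}
\|D\|\le n_2/n_1\qquad\text{and}\qquad |v_{ij}|\le5t\ \text{ for all }i\ne j.
\end{equation}

Set $\Sigma=I-(n_1/n_2)D$ if \eqref{eq:good} holds, and $\Sigma=I$ otherwise. In both cases $\Sigma$ has unit diagonal and $0\le\Sigma\le2I$. Given the $a_i$, let $b_1,\dots,b_M\in\R^{n_2}$ be the columns of a matrix whose $n_2$ rows are independent centred Gaussian vectors with covariance $\Sigma$. Define $g_i=(a_i,b_i)$ and $\theta_i=g_i/\|g_i\|$.

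To obtain (i), apply (A) conditionally on the $a_i$. The resulting bound is a product whose $i$-th factor depends only on $a_i$. Then use the independence of the $a_i$ and the Cauchy--Schwarz inequality.

For (ii), Bernstein's inequality and a union bound show that with probability $1-o(1)$, for all $i$ and $j$,
\[
\|a_i\|^2=n_1+O(\sqrt{n\ell}),\qquad b_i\cdot b_j=n_2\Sigma_{ij}+O(\sqrt{n_2\ell}).
\]
If \eqref{eq:good} also holds, then $\|g_i\|^2=n+O(\sqrt{n\ell})$, and for $i\ne j$,
\[
g_i\cdot g_j=n_1\bigl(v_{ij}-\psi(v_{ij})\bigr)+O\bigl(t\sqrt{n\ell}+\sqrt{n/\ell}\,\bigr).
\]
Here $|v_{ij}-\psi(v_{ij})|\le t$ and $t\sqrt{n\ell}=O(\ell)=O(\sqrt{n/\ell})$. Therefore $|\theta_i\cdot\theta_j|\le t+C/\sqrt{n\ell}$ for all $i\neq j$.
\end{proof}

\subsection{Volume bound for affine covering systems}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
If $\ell>nL/2$, then $t(\ell)\ge1-\frac1n$ and $\rho\le\frac12(1+\frac1n)$. The claim follows because some member has volume at least $\Vol(\frac12B_n)$. So assume $\ell\le nL/2$.

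Replace the members by Borel supersets of the same volume, and dilate them by $1+\frac2n$. This multiplies volumes by at most $e^2$, and the new system $\UU$ covers all sets of diameter at most $1+\frac2n$. Let $V$ be the largest volume of its members. We may assume that $V\le\Vol(B_n)$.

Apply Lemma~\ref{lem:random} with $\ell'=\ell+19\log\lambda$. By \eqref{eq:stable}, $M\ge cne^\ell\lambda^2$, and the lower bound in (ii) is $-t_1$ with $0<t_1\le t(\ell)+C\Delta/n$. Put $r=(2+2t_1)^{-1/2}$, so that $\rho e^{-C\Delta/n}\le r\le1/\sqrt2$. Let $x_i=rR_i\theta_i$, where the $R_i$ are independent of each other and of the $\theta_i$, and $R_i^n$ is uniform on $[0,1]$. By (ii), with probability at least $\frac12$ the set $X=\{x_i:i\in\mathcal I\}$ has diameter at most $1$.

Let $Y$ be a Borel set and $p=\Vol(Y)/\Vol(rB_n)$. Apply (i) conditionally on the $R_i$, and then average using the Cauchy--Schwarz inequality. This shows that any $k$ prescribed points $x_i$ all lie in $Y$ with probability at most $p^{k/2}$. Summing over sets of indices gives
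\begin{equation}\label{eq:spread}
\Prob\bigl(x_i\in Y\text{ for at least $M/2$ indices }i\bigr)\le(16p)^{M/4}.
\end{equation}

Let $v_0=0$ and $v_j=e_j/4$ for $1\le j\le n$. Identify an affine map $f$ with the point $(f(v_0),\dots,f(v_n))$ of $(\E^n)^{n+1}$, and use Lebesgue measure on this space. Say that $f$ is \emph{successful} for $U\in\UU$ if
\begin{itemize}
\item $|\det f|\ge\frac12$ and $f(v_j)\in U$ for all $j$;
\item $f(x_i)\in U$ for at least $M/2$ indices $i$.
\end{itemize}
Let $W$ be the sum over $U\in\UU$ of the measures of the sets of successful maps. The maps satisfying the first condition have measure at most $V^{n+1}$, and for each of them $\Vol(f^{-1}U)\le2V$. By \eqref{eq:spread} and Fubini's theorem,
\[
\Ex W\le NV^{n+1}\Bigl(\frac{32V}{\Vol(rB_n)}\Bigr)^{M/4}.
\]

On the other hand, suppose that $X$ has diameter at most $1$. Since $r+\frac14<1$, the set $X^+=(X\cup\frac14B_n)+\frac1nB_n$ has diameter at most $1+\frac2n$. So $f_0(X^+)\subset U$ for some $U\in\UU$ and some volume-preserving affine map $f_0$.

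Let $f_1$ be any affine map moving each $v_j$ by at most $n^{-3}$. Its linear part is within $8n^{-5/2}$ of $I$ in norm. Hence $|\det f_1|\ge\frac12$, and $f_1$ moves each point of $B_n$ by at most $\frac1n$. Therefore $f_0\circ f_1$ is successful for $U$. These maps form a set of measure $\Vol(n^{-3}B_n)^{n+1}$, so
\[
\Ex W\ge\tfrac12\Vol(n^{-3}B_n)^{n+1}.
\]

Compare the two bounds and use $V\le\Vol(B_n)$. Since $n^2+\log N=n^{3/2}e^\ell$ and $L\le2\lambda$, we get
\[
\log\frac{\Vol(rB_n)}{32V}\le\frac4M\bigl(\log(2N)+3n(n+1)L\bigr)
\le\frac{Cn^{3/2}e^\ell L}{ne^\ell\lambda^2}\le C\Delta .\qedhere
\]
\end{proof}

\subsection{Systems with many members}\label{sec:containers}

\begin{lemma}\label{lem:containers}
Let $0<t<1$, $0<\eps<1$ and $r=(2+2t)^{-1/2}$. There is a universal covering system $\UU$ of convex bodies with $\bar h(U)\le(1+3\eps)r$ for all $U\in\UU$, and
\[
\log|\UU|\le n\log\frac4\eps\cdot\Bigl(1+\frac{2t}{m(t)\eps^2}\Bigr).
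\]
\end{lemma}

\begin{proof}
Write $m=m(t)$ and $J=B_n/\sqrt2$. Let $Z$ be an $\eps$-net of $J$ with $|Z|\le(3/\eps)^n$. For $F\subset Z$ put
\[
P_F=J\cap\bigcap_{z\in F}\bigl(z+(1+\eps)B_n\bigr).
\]
We consider only those $F$ for which $P_F$ has interior points. Let $x_F(\theta)$ be the point of $P_F$ maximizing $x\cdot\theta$. Then
\begin{equation}\label{eq:strict}
(x_F(\theta)-x)\cdot\theta\ge\tfrac14\|x_F(\theta)-x\|^2\qquad\text{for all }x\in P_F.
\end{equation}
Indeed, all the balls defining $P_F$ have radius at most $2$. So the inequality holds with $\theta$ on the left-hand side replaced by the outer unit normal of any of these balls whose boundary contains $x_F(\theta)$. The vector $\theta$ is a nonnegative combination of these normals, and the coefficients sum to at least $1$.

Define a convex function and a compact convex set by
\[
\Phi_F(y)=\Ex\bigl(\|x_F(\theta)-y\|-1-2\eps\bigr)_+^2,\qquad U_F=\{y\in P_F:\Phi_F(y)\le m\eps^2\}.
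\]
We claim that $\bar h(U_F)\le(1+3\eps)r$ whenever $U_F$ is a convex body. Let $\theta'$ be an independent copy of $\theta$. Put $x=x_F(\theta)$, and let $y$ be the almost surely unique point of $U_F$ maximizing $y\cdot\theta'$. The event $\mathcal A=\{\theta\cdot\theta'\le-t\}$ has probability $m$, and $\Phi_F(y)\le m\eps^2$. So the conditional mean of $(\|x-y\|-1-2\eps)_+^2$ given $\mathcal A$ is at most $\eps^2$, whence
\[
\Ex\bigl(\|x-y\|\,\big|\,\mathcal A\bigr)\le1+3\eps .
\]
Now condition on $\theta\cdot\theta'=-u$, where $u\ge t$. Both vectors remain uniform, the mean of $\theta'$ given $\theta$ is $-u\theta$, and vice versa. Hence the conditional mean of $\|x-y\|$ is at least
\[
\Ex\,\frac{(x-y)\cdot(\theta-\theta')}{\sqrt{2+2u}}=\frac{\sqrt{2+2u}}2\bigl(\bar h(P_F)+\bar h(U_F)\bigr)\ge\frac{\bar h(U_F)}r .
\]
This proves the claim.

Let $K$ be a convex body of diameter $1$. By Jung's theorem we may assume that $K\subset J=P_\emptyset$. Starting from $F=\emptyset$, we enlarge $F$ while keeping $K\subset P_F$. We stop as soon as $\bar h(P_F)\le r$ or $K\subset U_F$. If neither holds, choose $y\in K$ with $\Phi_F(y)>m\eps^2$, choose $z\in Z$ with $\|z-y\|\le\eps$, and pass to $F'=F\cup\{z\}$. Then $K\subset P_{F'}$, and $\|x_{F'}(\theta)-y\|\le1+2\eps$ for all $\theta$. By \eqref{eq:strict},
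\[
\bar h(P_F)-\bar h(P_{F'})\ge\tfrac14\Ex\|x_F(\theta)-x_{F'}(\theta)\|^2\ge\tfrac14\Phi_F(y)>\tfrac14m\eps^2 .
\]
Since $\bar h(J)-r\le t/2$, we stop with $|F|\le s:=1+2t/(m\eps^2)$.

For each $F$ with $|F|\le s$, put $P_F$ into $\UU$ if $\bar h(P_F)\le r$. Otherwise put $U_F$ into $\UU$, provided that it is a convex body. Then $\UU$ is a universal covering system, and $|\UU|\le(|Z|+1)^s\le(4/\eps)^{ns}$.
\end{proof}

\subsection{A Gaussian form of Jung's theorem}\label{sec:jung}

\begin{lemma}\label{lem:jung}
Let $0<t<1$. Every convex body of diameter $1$ in $\E^n$ has a translate $K$ such that $\|x\|^2\le\frac12+t$ on $K$, and
\[
w(X)\le CL^2\sqrt{tn}
\]
for every nonempty compact $X\subset\{x\in K:\|x\|^2\ge\frac12-t\}$.
\end{lemma}

\begin{proof}
We show that for every $\sigma>0$ some translate $K$ satisfies
\begin{equation}\label{eq:jung}
\Ex\max_{x\in K}\bigl(\|x\|^2+\sigma x\cdot g\bigr)\le\tfrac12+C_1\sigma^2nL^4,
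\end{equation}
where $C_1$ is absolute. The lemma follows on choosing $\sigma$ with $C_1\sigma^2nL^4=t$. Indeed, the left-hand side is at least $\|x\|^2$ for each $x\in K$, and it is also at least $\frac12-t+\sigma w(X)$.

The function $\varphi(z)=\max_{x\in K}(\|x\|^2+x\cdot z)$ is convex and Lipschitz. For almost every $z$, the maximizer is unique and equals $\nabla\varphi(z)$. For the translate $K-b$, the left-hand side of \eqref{eq:jung} is $\|b\|^2+\Ex\varphi(\sigma g-2b)$. This is a differentiable function of $b$ that tends to infinity. Translate $K$ so that its minimum is at $b=0$. Then the random point $\xi=\nabla\varphi(\sigma g)\in K$ has $\Ex\xi=0$. In particular $0\in K$.

Put $\delta=\frac12-\Ex\|\xi\|^2$. The variance of $\xi$ is at most the squared circumradius of $K$, so $\delta\ge1/(2n+2)$ by Jung's theorem. It suffices to prove that
\begin{equation}\label{eq:corr}
\Ex\,\xi\cdot g\le CL^2\sqrt{\delta n},
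\end{equation}
because then the left-hand side of \eqref{eq:jung} is at most $\frac12-\delta+C\sigma L^2\sqrt{\delta n}\le\frac12+C^2\sigma^2nL^4$.

For $y\in K$ we have $\|y\|^2+\Ex\|\xi\|^2=\Ex\|y-\xi\|^2\le1$. Thus the function $d(y)=\frac12+2\delta-\|y\|^2$ is at least $\delta$ on $K$, and $\Ex d(\xi)=3\delta$. For $y,y'\in K$,
\[
2y\cdot y'\ge\|y\|^2+\|y'\|^2-1\ge-d(y)-d(y').
\]
Consequently the convex body $Q=\conv\{y/d(y):y\in K\}$, which contains $0$, satisfies
\[
q\cdot q'\ge-1/\delta\qquad\text{for all }q,q'\in Q .
\]
Take $a$ and $S$ from (C). For $v\ne0$, use the last inequality with $q=\xi/d(\xi)$ and $q'=a-v/\|{-v}\|_{Q-a}$. This gives the first of the two bounds
\begin{equation}\label{eq:two}
\xi\cdot v\le\|{-v}\|_{Q-a}\bigl(d(\xi)/\delta+\xi\cdot a\bigr),\qquad \xi\cdot v\le d(\xi)\,h_Q(v).
\end{equation}
The second is immediate. The factor $d(\xi)/\delta+\xi\cdot a$ is nonnegative because $a\in Q$, and its mean is $3$ because $\Ex\xi=0$.

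Let $s=(\delta nL^3)^{-1/2}$, and let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $S$ with eigenvalues at least $s$. The mean of a convex function of a centred Gaussian vector is monotone in the covariance. So
\[
\Ex\|{-\Pi g}\|_{Q-a}\le1/s,\qquad \Ex h_Q(g-\Pi g)\le CsnL^3 .
\]
The Lipschitz constant of a nonnegative sublinear function is at most $\sqrt{2\pi}$ times its Gaussian mean. By Gaussian concentration, outside an event of probability $n^{-4}$, both random variables above are at most $C\sqrt L$ times their means. As $\|\xi\|\le1$, that event contributes at most $1$ to $\Ex\,\xi\cdot g$. Outside it, apply the first bound in \eqref{eq:two} to $v=\Pi g$ and the second to $v=g-\Pi g$. We obtain
\[
\Ex\,\xi\cdot g\le C\sqrt L\,\bigl(1/s+\delta snL^3\bigr)+1 .
\]
Since $\delta n\ge\frac14$, this is \eqref{eq:corr}.
\end{proof}

\subsection{A single convex cover}\label{sec:single}

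The next lemma replaces nearly orthogonal constraints by orthogonal ones. It combines the classical dilation of a contraction to an isometry with the usual proof of Chevet's inequality.

\begin{lemma}\label{lem:frame}
Let $X\subset B_n$ be nonempty and compact, and let $H$ be a subspace with $\dim H\le n/10$. Let $\beta\ge0$, $\tau\ge1/(2\sqrt{nL})$ and $k\le n/100$. Suppose that unit vectors $y_1,\dots,y_k\in H^\perp$ satisfy
\[
\Bigl\|\sum y_i\otimes y_i\Bigr\|\le(1+L^{-3})^2,\qquad x\cdot y_i\ge-\beta\ \text{ for all $x\in X$ and all $i$.}
\]
Then there are orthonormal vectors $f_1,\dots,f_k\in H^\perp$ such that for all $x\in X$,
\[
\dist\bigl((x\cdot f_i)_{i\le k},\,[-\beta-\tau,\infty)^k\bigr)\le\frac{3w(X)}{\sqrt n}+\frac1n .
\]
\end{lemma}

\begin{proof}
Let $Y$ be the matrix with columns $y_i$. Put $\gamma=(1+L^{-3})^{-1}$ and $S=(I-\gamma^2Y^TY)^{1/2}$. Then $\|S\|\le1$, and the diagonal entries of $S^2$ equal $1-\gamma^2\le2L^{-3}$. Let $F$ be the orthogonal complement of $H+\operatorname{span}\{y_i\}$. For any linear isometry $O\colon\R^k\to F$, the columns $f_i$ of $\gamma Y+OS$ are orthonormal and lie in $H^\perp$. Moreover,
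\[
(x\cdot f_i)_{i\le k}=\gamma Y^Tx+SO^Tx .
\]
For $x\in X$, all coordinates of $\gamma Y^Tx$ are at least $-\beta$. So it suffices to find $O$ with $\Theta(O)\le3w(X)/\sqrt n+1/n$, where
\[
\Theta(A)=\max_{x\in X}\dist\bigl(SA^Tx,[-\tau,\infty)^k\bigr)
=\max_{x\in X,\ v}\Bigl(-x\cdot ASv-\tau\sum_iv_i\Bigr)
\]
for $A\colon\R^k\to F$, and $v$ runs over the vectors of $B_k$ with nonnegative coordinates.

Let $G\colon\R^k\to F$ be a standard Gaussian matrix, with polar decomposition $G=OW$. The factors are independent, and $\Ex W=\omega I$. Here $\omega$ is at least the mean of the least singular value of $G$. By Gordon's bound \cite[Th.~II.13]{DS}, $\omega\ge\sqrt{\dim F}-\sqrt k\ge\sqrt n/2$. As $\Theta$ is convex, Jensen's inequality gives $\Ex\Theta(O)\le\Ex\Theta(G/\omega)$.

We have $\|x\|,\|Sv\|\le1$. So the increments of the process $-x\cdot GSv$ have no larger variances than those of $\sqrt2\,(x\cdot g-Sv\cdot g')$, where $g'$ is an independent standard Gaussian vector in $\R^k$. By (E),
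\[
\Ex\Theta(G/\omega)\le\frac{\sqrt2\,w(X)}\omega+\Ex\dist\bigl(\sqrt2\,Sg'/\omega,\,[-\tau,\infty)^k\bigr).
\]
Each coordinate of $\sqrt2\,Sg'/\omega$ has variance at most $\sigma^2=16/(nL^3)$, and $\tau^2/(2\sigma^2)\ge L^2/128$. Therefore the last term is at most $(k\sigma^2e^{-L^2/128})^{1/2}\le1/n$.
\end{proof}

\begin{lemma}\label{lem:single}
Let $t=\sqrt{(L-42\log L)/n}$, $r=(2+2t)^{-1/2}$ and $\tau=t/L$. There is a convex universal cover $U\subset\E^n$ with $\bar h(U)\le r+4\tau$.
\end{lemma}

\begin{proof}
Put $k=\lfloor n/L^{12}\rfloor$ and $\eta=L^3\sqrt t$. Write $x_{\le j}$ for the first $j$ coordinates of $x$, and $x_{>j}$ for the remaining ones. Define
\begin{align*}
B_*&=\{x:\|x\|^2\le r^2+2t\},\\
\Omega&=\{x:x_i\ge-rt-2\tau\text{ for all }i>n-k\},\\
A_*&=\{x\in B_*:\dist(x,\Omega)\le\eta\},\\
A_j&=\{x\in B_*:\|x_{>j}\|^2\le r^2+\tau-L^2j/n\},\qquad 0\le j\le n .
\end{align*}
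Some $A_j$ may be empty. Let $U$ be the convex hull of $A_*\cup A_0\cup\dots\cup A_n$.

\smallskip
\emph{Step 1: $U$ is a universal cover.} Let $K$ be a convex body of diameter $1$, translated as in Lemma~\ref{lem:jung}. Since $r^2\ge\frac12-t$, we have $K\subset B_*$. Apply the minimax theorem to
\[
\int\bigl(\|x\|^2-x\cdot Dx-r^2\bigr)\,d\mu(x)+\frac{L^2}n\tr D,
\]
where $\mu$ is a probability measure on $K$ and $D$ is a symmetric matrix with $0\le D\le I$. Either some $D$ makes this expression nonpositive for all $\mu$, or some $\mu$ makes it nonnegative for all $D$.

In the first case, rotate $K$ so that $D$ is diagonal with nonincreasing entries. Then $D$ is a convex combination of the projections onto the first $j$ coordinates, $0\le j\le n$. Hence each $x\in K$ satisfies $\|x_{>j}\|^2\le r^2-L^2j/n$ for some $j$, and $K\subset U$.

In the second case, let $H$ be the span of the eigenvectors of $\int x\otimes x\,d\mu$ with eigenvalues at least $L^4/n$. Put $j=\dim H$, and let $x'$ denote the projection of $x$ onto $H^\perp$. Taking $D$ to be the projection onto $H$, we get $(L^4-L^2)j/n\le2t$. So
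\begin{equation}\label{eq:proj}
L^2j/n\le3\tau/L\qquad\text{and}\qquad\int\|x'\|^2d\mu\ge r^2-L^2j/n\ge r^2-3\tau/L .
\end{equation}
Since $\|x'\|^2\le r^2+2L\tau$ on $K$, it follows that the set $K_1=\{z\in K:\|z'\|^2\ge r^2-\tau\}$ has $\mu(K_1)\ge1/(3L)$.

Draw $z$ from $\mu$ conditioned on $K_1$, and let $y=z'/\|z'\|$. Since $r^2-\tau\ge\frac13$, the definition of $H$ gives $\Ex y\otimes y\le(9L^5/n)I$. By Carath\'eodory's theorem we may take $z$ to be finitely supported in $K_1$ without changing this matrix. Now (D), with $\kappa=L^{-6}$, gives $y_1,\dots,y_k$ of the form $z'/\|z'\|$, $z\in K_1$, with $\|\sum y_i\otimes y_i\|\le(1+L^{-3})^2$.

Let $X=\{x\in K:\|x'\|\ge r\}$. If $X$ is empty, rotate $H$ onto the span of $e_1,\dots,e_j$; then $K\subset A_j$ by \eqref{eq:proj}. Otherwise, for $x\in X$ and $z\in K_1$ the inequality $\|x'-z'\|\le1$ gives
\[
2x\cdot z'\ge2r^2-\tau-1=-2r^2t-\tau .
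\]
Therefore
\[
x\cdot y_i\ge-\frac{r^2t+\tau/2}{\sqrt{r^2-\tau}}\ge-rt-\tau .
\]
By Lemma~\ref{lem:jung}, $3w(X)/\sqrt n+1/n\le CL^2\sqrt t\le\eta$. Take $f_1,\dots,f_k$ from Lemma~\ref{lem:frame} with $\beta=rt+\tau$. Apply an orthogonal map that sends $H$ to the span of $e_1,\dots,e_j$ and the $f_i$ to the last $k$ basis vectors. It sends $X$ into $A_*$. By \eqref{eq:proj}, it sends $K\setminus X$ into $A_j$.

\smallskip
\emph{Step 2: the mean width.} We claim that with probability $1-O(1/n)$,
\begin{equation}\label{eq:typical}
\|\theta_{\le j}\|^2\le C(j+L)/n\ \text{ for all }j,\qquad \dist(r\theta,\Omega)\ge\eta+\sqrt{2t}.
\end{equation}
Write $\theta=g/\|g\|$. With probability $1-O(1/n)$ we have $\sqrt n/2\le\|g\|\le(1+1/L)\sqrt n$, and the first assertion follows from the usual $\chi^2$ tail bound.

For the second, note that $g_i\le-(1+7/L)t\sqrt n$ then implies $r\theta_i\le-rt-3\tau$. The square of this threshold for $g_i$ is $L-42\log L+O(1)$. So the condition holds with probability at least $cL^{41/2}/\sqrt n$, independently for different $i$. By Chernoff's bound, with probability $1-O(1/n)$ it holds for at least $c\sqrt n\,L^{17/2}$ of the last $k$ indices. Then
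\[
\dist(r\theta,\Omega)^2\ge c\tau^2\sqrt n\,L^{17/2}\ge ctL^7,
\]
which exceeds $(\eta+\sqrt{2t})^2$. This proves the claim.

Fix $\theta$ satisfying \eqref{eq:typical}. If $x\in A_*$, then $\|x-r\theta\|^2\ge2t$, and so
\[
2r\,x\cdot\theta=\|x\|^2+r^2-\|x-r\theta\|^2\le2r^2 .
\]
If $x\in A_j$, then
\begin{align*}
2r\,x\cdot\theta&\le\|x_{>j}\|^2+r^2+\tfrac1L\|x_{\le j}\|^2+L\|\theta_{\le j}\|^2\\
&\le\Bigl(1-\frac1L\Bigr)\Bigl(r^2+\tau-\frac{L^2j}n\Bigr)+\frac{r^2+2t}L+r^2+\frac{CL(j+L)}n\\
&\le2r^2+4\tau .
\end{align*}
Thus $h_U(\theta)\le r+3\tau$. For all other $\theta$ we have $h_U(\theta)\le1$. Hence $\bar h(U)\le r+3\tau+O(1/n)\le r+4\tau$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose first that $\log N\ge n^2$. Apply Lemma~\ref{lem:containers} with $t=t(\ell')$, where $\ell'=\ell-4\log\lambda$, and with $\eps=1/\sqrt{n\lambda}$. By \eqref{eq:cap} and \eqref{eq:stable},
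\[
\log|\UU|\le CnL\cdot\sqrt n\,\lambda^2e^{\ell'}\le\frac C\lambda\,n^{3/2}e^\ell=\frac C\lambda\,(n^2+\log N)\le\log N .
\]
Each member satisfies $\bar h(U)\le(1+3\eps)\rho(\ell')\le\rho e^{C\Delta/n}$.

If $\log N<n^2$, then $\ell=L/2+O(1)$. So $t(\ell)=\sqrt{L/n}+O(1/\sqrt{nL})$ and $\Delta/n\asymp\log L/\sqrt{nL}$. The parameters of Lemma~\ref{lem:single} therefore satisfy $|t-t(\ell)|+\tau\le C\Delta/n$, and the single cover of that lemma has $\bar h(U)\le\rho e^{C\Delta/n}$.

In both cases the volume bound follows from Urysohn's inequality $\Vol(U)\le\bar h(U)^n\Vol(B_n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regimes}]
We have
\[
\log\frac{\Vol(\rho B_n)}{\Vol(J_n)}=-\frac n2\log\bigl(1+t(\ell)\bigr)+O(1),
\]
and for $\ell\le n$ this equals $-\sqrt{n\ell/2}+O(\ell)$. In (i) we have $\ell=\frac12L+O(1)$, and in (ii) we have $\ell=(a-\frac32)L+O(1)$. In (iii), $\ell=\beta n+O(L)$ and $\Delta=O(L)$. Finally, $\Delta=o(n)$ uniformly in $N$, and $t(\ell)\to0$ exactly when $\ell=o(n)$. This gives (iv).
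\end{proof}

\begin{thebibliography}{99}

\bibitem{ABP} A.~Arman, A.~Bondarenko and A.~Prymak, \emph{Convex bodies of constant width with exponential illumination number}, Discrete Comput. Geom. \textbf{74} (2025), 196--202.

\bibitem{ABPR} A.~Arman, A.~Bondarenko, A.~Prymak and D.~Radchenko, \emph{On asymptotic Lebesgue's universal covering problem}, arXiv:2512.04023.

\bibitem{AGM} S.~Artstein-Avidan, A.~Giannopoulos and V.~D. Milman, \emph{Asymptotic geometric analysis. Part I}, Amer. Math. Soc., 2015.

\bibitem{BC} K.~Bezdek and R.~Connelly, \emph{The minimum mean width translation cover for sets of diameter one}, Beitr\"age Algebra Geom. \textbf{39} (1998), 473--479.

\bibitem{Bi} P.~Bizeul, \emph{Optimal $MM^*$ bounds for convex bodies}, arXiv:2607.29458.

\bibitem{BK} P.~Bizeul and B.~Klartag, \emph{Distances between non-symmetric convex bodies: optimal bounds up to polylog}, arXiv:2510.20511.

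\bibitem{BW} K.~B\"or\"oczky, Jr. and G.~Wintsche, \emph{Covering the sphere by equal spherical balls}, Discrete and computational geometry, Algorithms Combin. \textbf{25}, Springer, 2003, 235--251.

\bibitem{BL} J.~Bourgain and J.~Lindenstrauss, \emph{On covering a set in $\mathbf R^N$ by balls of the same diameter}, Lecture Notes in Math. \textbf{1469}, Springer, 1991, 138--144.

\bibitem{BS} P.~Brass and M.~Sharifi, \emph{A lower bound for Lebesgue's universal cover problem}, Internat. J. Comput. Geom. Appl. \textbf{15} (2005), 537--544.

\bibitem{CDP} W.-K. Chen, N.~Dafnis and G.~Paouris, \emph{Improved H\"older and reverse H\"older inequalities for Gaussian random vectors}, Adv. Math. \textbf{280} (2015), 643--689.

\bibitem{DS} K.~R. Davidson and S.~J. Szarek, \emph{Local operator theory, random matrices and Banach spaces}, Handbook of the geometry of Banach spaces, Vol.~I, North-Holland, 2001, 317--366.

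\bibitem{Gi} P.~Gibbs, \emph{An upper bound for Lebesgue's covering problem}, arXiv:1810.10089.

\bibitem{Gr} B.~Gr\"unbaum, \emph{A simple proof of Borsuk's conjecture in three dimensions}, Proc. Cambridge Philos. Soc. \textbf{53} (1957), 776--778.

\bibitem{Ju} H.~Jung, \emph{Ueber die kleinste Kugel, die eine r\"aumliche Figur einschliesst}, J. Reine Angew. Math. \textbf{123} (1901), 241--257.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{La} M.~Lassak, \emph{An estimate concerning Borsuk's partition problem}, Bull. Acad. Polon. Sci. S\'er. Math. \textbf{30} (1982), 449--451.

\bibitem{Ma} V.~V. Makeev, \emph{Extremal coverings}, Math. Notes \textbf{47} (1990), 570--572.

\bibitem{MSS} A.~W. Marcus, D.~A. Spielman and N.~Srivastava, \emph{Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem}, Ann. of Math. \textbf{182} (2015), 327--350.

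\bibitem{EM} E.~Milman, \emph{On the mean-width of isotropic convex bodies and their associated $L_p$-centroid bodies}, Int. Math. Res. Not. (2015), 3408--3423.

\bibitem{Mi} U.~Mishra, \emph{Curves of constant width and Lebesgue's covering problem}, arXiv:2608.30538.

\bibitem{Mu} C.~M\"uller, \emph{Spherical harmonics}, Lecture Notes in Math. \textbf{17}, Springer, 1966.

\bibitem{Pa} J.~P\'al, \emph{\"Uber ein elementares Variationsproblem}, Math.-fys. Medd., Danske Vid. Selsk. \textbf{3} (1920), 35~pp.

\bibitem{Ru} M.~Rudelson, \emph{Random vectors in the isotropic position}, J. Funct. Anal. \textbf{164} (1999), 60--72.

\bibitem{Sa} W.~Samotij, \emph{Counting independent sets in graphs}, European J. Combin. \textbf{48} (2015), 5--18.

\bibitem{Sch} O.~Schramm, \emph{Illuminating sets of constant width}, Mathematika \textbf{35} (1988), 180--189.

\bibitem{TV} A.~Tolmachev and V.~Voronov, \emph{Reducing the upper bound for the Borsuk number in $\mathbb R^4$ to $8$}, arXiv:2605.19068.

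\bibitem{Ve} R.~Vershynin, \emph{High-dimensional probability}, Cambridge University Press, 2018.

\bibitem{Vi} R.~A. Vitale, \emph{Some comparisons for Gaussian processes}, Proc. Amer. Math. Soc. \textbf{128} (2000), 3043--3046.

\end{thebibliography}
\end{document}
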